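\documentclass[nofootinbib,a4paper,aps,prd,10pt,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Nonperturbative perihelion shift and gravitational deflection in Fan-Wang spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study particle motion around the regular black holes of the Fan-Wang class, including the Bardeen and Hayward solutions, without assuming weak fields, small charge or small eccentricity. We show that the inverse lapse function is a series in $1/r$ with positive coefficients whenever a horizon exists. From this we prove that the perihelion shift of every bound geodesic and the deflection of every scattered geodesic decrease strictly with the charge. The shift always exceeds its first post-Newtonian value, so every orbit is prograde. We give both observables to all orders, with error bounds, and prove that the deflection series of massless particles converges exactly down to the capture threshold. For photons in the effective geometry of the Fan-Wang metric proper, the bending angle lies strictly between that of massless particles and the Schwarzschild one. The charge first affects it at second order in the inverse impact parameter, which corrects an earlier result.
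\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The precession of orbits and the bending of light are now observed near black holes (BHs), where low-order approximations need not be reliable. Testing an alternative to the Schwarzschild solution there requires predictions that hold in the strong field.

Regular BHs sourced by nonlinear electrodynamics (NED) are a standard alternative. Fan and Wang \cite{FW} constructed a class of them, labeled by two exponents $(\mu,\nu)$, with mass $m$ and charge parameter $l$. It contains the Bardeen \cite{Bardeen} and Hayward \cite{Hayward} metrics. The member $(3,1)$ has a Maxwell weak-field limit, and we call it the Fan-Wang (FW) metric. In NED, photons follow an effective geometry \cite{Novello}, so they must be distinguished from other massless particles \cite{Stuchlik}.

Isomura, Suzuki and Tomizawa \cite{IST} classified the circular orbits of this class and found that the leading weak-field perihelion shift is prograde up to extremality. Suliyeva et al.\ \cite{Suliyeva} computed the shift and the deflection angles of the FW metric in the weak field, to first order in $l$, and plotted the capture cross-sections. They found that all of these decrease with $l$.

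Higher orders can be generated for general static metrics \cite{Jia,WangJia}. Formal all-order expressions for the scattering angle, and their continuation to bound orbits, were given in Refs.~\cite{KP1,KP2,BCD}. Such expansions do not by themselves determine a sign or a domain of validity. Pantig and \"Ovg\"un \cite{PO} obtained the complete Schwarzschild deflection series by Lagrange inversion and showed that the critical photon orbit controls its convergence. They stressed that in other geometries a complex singularity may intervene earlier.

Among nonperturbative results, energy conditions are known to bound photon spheres and shadows \cite{Vertogradov,Walia}, and the shift of quasi-circular orbits has been related to the local matter content \cite{Harada}. Ref.~\cite{Gaussian} compares the precession around a Gaussian charge distribution with the Reissner--Nordstr\"om one at equal turning points.

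Here we treat all bound and scattered orbits, for all integers $\mu\ge3$, $\nu\ge1$ and all charges up to extremality. We prove that the trends seen in Ref.~\cite{Suliyeva} for geodesics are exact, that the leading shift of Ref.~\cite{IST} is a strict lower bound, and that the obstruction raised in Ref.~\cite{PO} does not occur for null geodesics of this class. For the FW metric with $0<l\le8m/27$, the bounds read
\begin{equation}\label{main}
\frac{6\pi(m-l)}{p}<\Delta\phi<\Delta\phi_{\rm Schw},\qquad
\frac{4m}{b}<\hat\alpha_{\rm massless}<\hat\alpha_{\rm photon}<\hat\alpha_{\rm Schw}.
\end{equation}
Shifts are compared at equal semi-latus rectum $p$ and eccentricity, and deflections at equal impact parameter $b$. Each inequality holds whenever the orbits it involves exist. The ordering of photons and massless particles is opposite to the one reported in Ref.~\cite{Suliyeva}.

Section~\ref{sec:setup} establishes the properties of the lapse function on which the proofs rest, and Sec.~\ref{sec:geo} gives the orbit equations. Sections~\ref{sec:capt}, \ref{sec:peri} and \ref{sec:defl} treat capture, perihelion shift and deflection. Section~\ref{sec:sec} extends the upper bounds to other BHs, and Sec.~\ref{sec:concl} concludes. We set $G=c=1$ and keep $m$ fixed in all comparisons.

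\section{Theoretical set up}\label{sec:setup}

\subsection{Metric and horizons}

With $u=1/r$, the Fan-Wang class is
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-y,\qquad
y=\frac{2mu}{(1+X)^{\mu/\nu}},\qquad X=(lu)^\nu .
\end{equation}
We take integers $\mu\ge3$ and $\nu\ge1$. For $\mu=3$, the values $\nu=1,2,3$ give the FW, Bardeen and Hayward metrics. A prime denotes $d/du$, and
\begin{equation}\label{eta}
\eta\equiv\frac{uy'}{y}=\frac{1-(\mu-1)X}{1+X}.
\end{equation}
Thus $y$ increases up to its maximum at $X=1/(\mu-1)$. A horizon exists when this maximum is at least one, that is, when
\begin{equation}\label{kappa}
\kappa\equiv\Big(\frac{2m}{l}\Big)^{\nu}\ge\mu\Big(1+\frac1{\mu-1}\Big)^{\mu-1}.
\end{equation}
Equality defines the extremal charge $l_{\rm ex}$, equal to $8m/27$ for the FW metric. We always assume $0\le l\le l_{\rm ex}$. The event horizon $u_h=1/r_h$ is the first positive root of $y=1$, and
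\begin{equation}\label{lambda}
\kappa\ge2\mu,\qquad \lambda\equiv(r_h/l)^\nu\ge\mu-1 .
\end{equation}
In the exterior, $0<u<u_h$, both $y$ and $\eta$ are positive and decrease strictly with $l$. In particular, $u_h$ increases with $l$.

\subsection{Positivity of the inverse lapse function}\label{sec:pos}

The central object is
\begin{equation}\label{Y}
Y=\frac1f-1=\sum_{k\ge1}Y_ku^k,\qquad Y_1=2m,\qquad
q\equiv\frac{Y_2}{Y_1}=\begin{cases}2m-\mu l,&\nu=1,\\ 2m,&\nu\ge2.\end{cases}
\end{equation}
Eq.~\eqref{lambda} gives $q\ge m$. We write $[u^k]$ for the extraction of a Taylor coefficient. For $l=0$ one has $Y_k=(2m)^k$, so let $l>0$.

The polynomial $Q(X)=(1+X)^\mu-\kappa X=(1+X)^\mu(1-y^\nu)$ has its first positive zero at $X=1/\lambda$. Dividing out this zero, a step familiar from the theory of random walks \cite{Feller}, gives
\begin{equation}\label{fact}
Q=(1-\lambda X)\,[1-D(X)],\qquad D=\sum_{n=1}^{\mu-1}D_nX^n,\qquad
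D_n=\sum_{j>n}\binom{\mu}{j}\lambda^{n-j}>0 .
\end{equation}
Indeed, if $Q_j$ are the coefficients of $Q$, those of $Q/(1-\lambda X)$ are $\sum_{j\le n}Q_j\lambda^{n-j}=-\sum_{j>n}Q_j\lambda^{n-j}$. The linear terms of Eq.~\eqref{fact} give $\kappa-\mu=\lambda+D_1$.

For $0\le\beta\le\mu$, define $B_\beta=(1+X)^\beta/Q$. Since $-\ln(1-D)$ has nonnegative coefficients and $\lambda^2\ge(\mu-1)^2>\mu$,
\begin{equation}\label{logB}
n\,[X^n]\ln B_\beta\ge\lambda^n-(-1)^n\beta>0,\qquad n\ge1 .
\end{equation}
Exponentiation shows that $B_\beta$ has positive coefficients. Now $1+Y=\sum_{j=0}^{\nu-1}y^j/(1-y^\nu)$ and $Y=\sum_{j=1}^{\nu}y^j/(1-y^\nu)$, so
\begin{equation}\label{Ypos}
Y_{n\nu+j}=(2m)^j\,l^{n\nu}\,[X^n]B_{\mu-j\mu/\nu}>0,\qquad 0\le j\le\nu,\quad n\nu+j\ge1 .
\end{equation}
Hence \emph{every $Y_k$ is positive}. For $\nu=1$ we have $1/f=B_\mu$, so $-\ln f$ has positive coefficients as well.

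By Pringsheim's theorem \cite{FS}, a series with nonnegative coefficients is singular at the positive point of its circle of convergence. The series \eqref{Y} therefore has radius $u_h$. Since $u_h<1/l$, both $f$ and $1/f$ are analytic and free of zeros in $|u|<u_h$, and
\begin{equation}\label{maxmod}
|Y(u)|\le Y(|u|),\qquad |u|<u_h .
\end{equation}

\subsection{Convexity of the inverse lapse function}

Two properties of $Y''/Y'$ will control the perihelion shift. From $Y'=y'/f^2$ and $y'=2m[1-(\mu-1)X](1+X)^{-\mu/\nu-1}$ we find
\begin{equation}
l\,\partial_l\ln Y'=-\frac{\nu(\mu-1)X}{1-(\mu-1)X}-\frac{(\mu+\nu)X}{1+X}-\frac{2\mu XY}{1+X}.
\end{equation}
Each of the three fractions has a positive $u$-derivative in the exterior. This gives the first property,
\begin{equation}\label{P1}
\partial_l\,(Y''/Y')<0,\qquad 0<u<u_h,\quad l>0 .
\end{equation}

The second property follows from the coefficient estimates
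\begin{equation}\label{ratios}
Y_3\ge\tfrac34\,qY_2,\qquad Y_{k+1}\ge\tfrac12\,qY_k\quad(k\ge1).
\end{equation}
We prove them for $\nu=1$ at every charge, and for $\nu\ge2$ at $l=l_{\rm ex}$.

Let $\nu=1$, so that $Y=2mu/Q$ and $q=l(\lambda+D_1)$. Since $Q>0$ on $[0,1/\lambda)$, we have $D(1/\lambda)\le1$, and hence $D_1\le\lambda$. The series $(1-\lambda X)Y=2mu/(1-D)$ has nonnegative coefficients, so $Y_{k+1}\ge l\lambda Y_k\ge qY_k/2$. Also, $D_1\ge\binom\mu2/\lambda$ implies $q^2\ge4\binom\mu2l^2$. Therefore $Y_3/Y_2=q-\binom\mu2l^2/q\ge3q/4$.

Let $\nu\ge2$ and $l=l_{\rm ex}$. The ratio $Y_3/Y_2$ equals $q$ for $\nu\ge3$, and $q[1-\mu/(2\kappa)]\ge3q/4$ for $\nu=2$. Next, $\lambda=\mu-1$ and $D_1=\kappa-2\mu+1\ge1$. Write $\beta=\lfloor\beta\rfloor+\theta$ and
\begin{equation}
(1-\lambda X)B_\beta=(1+X)^{\lfloor\beta\rfloor}\cdot\frac{(1+X)^\theta}{1-D_1X}\cdot\Big(1+\frac{D-D_1X}{1-D}\Big).
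\end{equation}
All three factors have nonnegative coefficients, the second because its logarithm does. So $a_n=[X^n]B_\beta$ obeys $a_{n-i}\le\lambda^{-i}a_n$. With $\gamma=\mu/\nu\le\mu/2$ and $t_i=\binom\gamma i\lambda^{-i}$, it follows that
\begin{equation}
[X^n]B_{\beta+\gamma}=\sum_{i=0}^n\binom\gamma i a_{n-i}\le a_n\sum_{i\ge0}\max(t_i,0).
\end{equation}
Here $t_0=1$ and $0<t_1\le3/4$. For $i\ge1$ the ratio $t_{i+1}/t_i=(\gamma-i)/[(i+1)\lambda]$ lies between $-1/2$ and $1/4$, and once negative it stays negative. Each positive term after $t_1$ is thus at most a quarter of the previous positive term, and the last sum is at most $2$. Eq.~\eqref{Ypos} then gives $Y_{k+1}\ge mY_k=qY_k/2$.

Together with $Y_2=qY_1$, Eq.~\eqref{ratios} implies $(k+1)Y_{k+1}\ge2qY_k$ for all $k\ge1$, and so $Y''\ge2qY'$. For $\nu\ge2$ the number $q$ is independent of $l$, and Eq.~\eqref{P1} extends this inequality to $l<l_{\rm ex}$. We have obtained the second property for the whole class,
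\begin{equation}\label{P2}
Y''/Y'\ge2q,\qquad 0\le u<u_h .
\end{equation}
Since $q\ge m$, it implies $Y'\ge2m\exp(2mu)$, and therefore
\begin{equation}\label{lnf}
-\ln f\ge2mu .
\end{equation}

\section{Geodesic motion}\label{sec:geo}

\subsection{Dynamics of massive and massless particles}

A neutral particle in the equatorial plane, with specific energy $E$ and specific angular momentum $L$, obeys $\dot r^2=E^2-f(1+L^2u^2)$ and $\dot\phi=Lu^2$. With $\varepsilon=1-E^2$,
\begin{equation}\label{orbit}
\Big(\frac{du}{d\phi}\Big)^2=-fW,\qquad W=u^2-\frac{E^2Y-\varepsilon}{L^2}.
\end{equation}
For a particle arriving with speed $v$ and impact parameter $b$, one has $E^2=1/(1-v^2)$ and $L=bvE$. Then
\begin{equation}\label{scatt}
\Big(\frac{du}{d\phi}\Big)^2=fN^2\Big(\frac1{b^2}-w^2\Big),\qquad N=\sqrt{1+\frac{Y}{v^2}},\qquad w=\frac uN .
\end{equation}
Massless particles, meaning null geodesics of the metric \eqref{metric}, correspond to $v=1$.

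\subsection{Dynamics of photons}

For photons we restrict ourselves to the FW metric, where $X=lu$. Its Lagrangian is $\mathcal L=12\mathcal F/(1+X)^4$, with $\mathcal F=F_{\alpha\beta}F^{\alpha\beta}$ and $X\propto\mathcal F^{1/4}$, so that $\mathcal L_{\mathcal F}=12/(1+X)^5$. Up to a conformal factor, the effective metric is \cite{Novello,IST}
\begin{equation}\label{eff}
d\tilde s^2=-f\,dt^2+\frac{dr^2}{f}+Hr^2d\Omega^2,\qquad
H=\frac{\mathcal L_{\mathcal F}}{\mathcal L_{\mathcal F}+2\mathcal F\mathcal L_{\mathcal{FF}}}=\frac{1+X}{1-3X/2}.
\end{equation}
Its null geodesics satisfy
\begin{equation}\label{photon}
\Big(\frac{du}{d\phi}\Big)^2=H^2\Big(\frac1{b^2}-\tilde w^2\Big),\qquad \tilde N=\sqrt{H/f},\qquad\tilde w=\frac u{\tilde N}.
\end{equation}
The series $\ln H=\sum_{k\ge1}[(3/2)^k-(-1)^k]X^k/k$ has positive coefficients. It converges for $|u|\le u_h$, because $|X|\le1/2$ there.

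\section{Gravitational capture}\label{sec:capt}

A particle is scattered when $1/b$ is below the exterior maximum of $w$. We have $w'=(1-S)/N$, where
\begin{equation}\label{S}
S=\frac{uN'}{N}=\frac{uY'}{2(v^2+Y)}=\frac{\eta\,(1+Y)}{2}\,\frac{Y}{v^2+Y}.
\end{equation}
The quantity $2S$ is the mean of $k$ under the positive weights $v^2$ for $k=0$ and $Y_ku^k$ for $k\ge1$, and $2uS'$ is the corresponding variance. So $S$ increases strictly from zero. It is unbounded because $N\to\infty$ at $u_h$. There is thus exactly one point $u_c$ with $S=1$, and the capture cross-section is
\begin{equation}\label{bcr}
\sigma=\pi b_{cr}^2,\qquad b_{cr}^2=\frac1{w(u_c)^2}=\min_{0<u<u_h}\frac{1+Y/v^2}{u^2}.
\end{equation}
Since $Y$ decreases with $l$, \emph{the cross-section decreases strictly with the charge at every speed}.

The same argument applies to $\tilde N^2=H(1+Y)$. It gives a unique exterior photon orbit $\tilde u_c$, with critical impact parameter $\tilde b_{cr}$. For $l>0$ we have $H>1$, so $\tilde b_{cr}$ exceeds the massless value of $b_{cr}$.

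We will also need the angular momentum of the marginally bound circular orbit,
\begin{equation}\label{Lmb}
L_{mb}^2=\min_{0<u<u_h}\frac{Y}{u^2}\le16m^2 .
\end{equation}
At the minimum $u_{mb}$ one has $2=uY'/Y=\eta(1+Y)$. Since $\eta\le1$, this gives $Y(u_{mb})\ge1$.

\section{Perihelion shift}\label{sec:peri}

\subsection{Exact shift and its dependence on the charge}

We label a bound orbit by its turning points $u_{1,2}=(1\mp e)/p$, with $0\le e<1$. The case $e=0$ means the limit of small oscillations about a stable circular orbit. Let $Y[u_1,u_2]$ and $Y[u_1,u_2,u]$ denote divided differences. The conditions $W(u_1)=W(u_2)=0$ give
\begin{equation}\label{T}
\frac{E^2}{L^2}=\frac{2}{p\,Y[u_1,u_2]},\qquad
W=(u-u_1)(u-u_2)\,[1-T(u)],\qquad
T(u)=\frac2p\,\frac{Y[u_1,u_2,u]}{Y[u_1,u_2]} .
\end{equation}
Divided differences of $u^k$ are polynomials with nonnegative coefficients. So $T$ is a series in $u$ with positive coefficients, and it is positive, increasing and convex.

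The orbit exists precisely when $u_2<u_h$ and $T(u_2)<1$. Indeed, this makes $E^2/L^2$ and $\varepsilon/L^2=W(0)$ positive, so that $L^2>0$ and $0<E^2<1$. Substituting $u=(1+e\cos\chi)/p$ in Eq.~\eqref{orbit}, the standard precession integral \cite{Weinberg} becomes
\begin{equation}\label{shift}
1+\frac{\Delta\phi}{2\pi}=\frac1\pi\int_0^\pi\frac{d\chi}{\sqrt{f\,(1-T)}} .
\end{equation}

To compare two geometries, we write Newton's interpolation formula as
\begin{equation}\label{newton}
\frac{Y(u)-Y(u_1)}{Y(u_2)-Y(u_1)}=\frac{u-u_1}{u_2-u_1}\Big[1-\frac p2(u_2-u)\,T(u)\Big].
\end{equation}
Suppose two functions with positive derivatives satisfy $Y_a''/Y_a'\ge Y_b''/Y_b'$ on $[u_1,u_2]$. Then $Y_a'/Y_b'$ is nondecreasing, so $Y_a$ is a convex function of $Y_b$. The left side of Eq.~\eqref{newton} is therefore no larger for $Y_a$ than for $Y_b$, and
\begin{equation}\label{compare}
Y_a''/Y_a'\ge Y_b''/Y_b'\quad\Longrightarrow\quad T_a\ge T_b\ \text{ on }[u_1,u_2].
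\end{equation}
For $e=0$ this is immediate, since $T=Y''/(pY')$.

By Eqs.~\eqref{P1} and \eqref{compare}, raising $l$ cannot increase $T$, while it strictly increases $f$. Hence \emph{an orbit with given $(p,e)$ that exists at one charge exists at all larger charges up to $l_{\rm ex}$, and its shift is a strictly decreasing function of $l$}. In particular, $\Delta\phi<\Delta\phi_{\rm Schw}$ for $l>0$ and $p>(6+2e)m$, which is the range where the Schwarzschild orbit exists.

\subsection{A sharp lower bound}

By Eq.~\eqref{P2}, we may apply Eq.~\eqref{compare} with $Y_a=Y$ and $Y_b=\exp(2qu)$. At the midpoint $u=1/p$ this gives
\begin{equation}
T(1/p)\ge\frac2e\tanh\frac{qe}{p}\ge2\tau,\qquad \tau\equiv\tanh\frac qp ,
\end{equation}
where the second step uses the concavity of $\tanh$. Consequently,
\begin{equation}
0<1-T(1/p)\le1-2\tau<\frac{1-\tau}{1+\tau}=\exp(-2q/p).
\end{equation}
The function $-\ln(1-T)$ is convex in $u$, and the average of $u$ over $\chi$ is $1/p$. By Jensen's inequality, the average of $-\ln(1-T)$ exceeds $2q/p$. By Eq.~\eqref{lnf}, the average of $-\ln f$ is at least $2m/p$. The integrand in Eq.~\eqref{shift} is the exponential of half the sum of these two functions, so a second use of Jensen's inequality yields
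\begin{equation}\label{lower}
\Delta\phi>2\pi\Big[\exp\Big(\frac{m+q}{p}\Big)-1\Big]>\frac{2\pi(m+q)}{p}.
\end{equation}

As $p\to\infty$ we have $f\simeq1-2mu$ and $T\simeq2q/p$, so $p\,\Delta\phi\to2\pi(m+q)$ and the constant is optimal. Thus \emph{every bound orbit is prograde, and its shift exceeds the first post-Newtonian value}. That value is $6\pi m/p$ for the Bardeen and Hayward metrics. For the FW metric it is $6\pi(m-l)/p\ge38\pi m/(9p)$.

\subsection{The shift to all orders}

We use Sommerfeld's contour method, as in Refs.~\cite{DS,KP1,KP2}, with a contour supplied by Eq.~\eqref{maxmod}. Let $L>L_{mb}$. Since $Y(u_{mb})\ge1$, on the circle $|u|=u_{mb}$ we have
\begin{equation}\label{rouche}
|E^2Y-\varepsilon|\le E^2Y(u_{mb})+\varepsilon\le Y(u_{mb})=L_{mb}^2|u|^2 .
\end{equation}
By Rouch\'e's theorem, $W$ has exactly two zeros inside the circle. In the disk $|u|\le u_2$ one has $|T(u)|\le T(u_2)<1$, so $u_1$ and $u_2$ are the two zeros of smallest modulus. They are therefore the enclosed ones.

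The integral between the turning points can now be deformed onto the circle,
\begin{equation}
2\pi+\Delta\phi=\oint\frac{du}{iu}\,f^{-1/2}\Big[1-\frac{E^2Y-\varepsilon}{L^2u^2}\Big]^{-1/2}.
\end{equation}
The binomial series converges uniformly there by Eq.~\eqref{rouche}. Using $E^2Y-\varepsilon=(y-\varepsilon)/f$, we obtain
\begin{equation}\label{pseries}
\Delta\phi=2\pi\sum_{j\ge1}\binom{2j}{j}\frac{d_j}{(2L)^{2j}},\qquad
d_j=[u^{2j}]\frac{(y-\varepsilon)^j}{(1-y)^{j+1/2}},\qquad
|d_j|\le\frac{L_{mb}^{2j}}{\sqrt{f(u_{mb})}} .
\end{equation}
\emph{This series converges geometrically for every bound orbit with $L>L_{mb}$}, in particular for $L>4m$. Its coefficients are finite sums, exact in $l$, because any series $g=\sum_kg_ky^k$ satisfies
\begin{equation}\label{coef}
[u^n]\,g=\sum_{k+\nu i=n}g_k\binom{-\mu k/\nu}{i}(2m)^k\,l^{\nu i}.
\end{equation}

For the FW metric,
\begin{equation}
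d_1=6m(m-l)-\varepsilon\big(\tfrac{15}2m^2-9ml\big),\qquad d_2=70m^4-180m^3l+84m^2l^2+O(\varepsilon).
\end{equation}
With $\varepsilon=m^2(1-e^2)/L^2+O(L^{-4})$, this gives
\begin{equation}\label{2PN}
\Delta\phi=\frac{6\pi m(m-l)}{L^2}+\frac{3\pi m^2}{2L^4}\Big[5(6+e^2)m^2-6(14+e^2)ml+42l^2\Big]+O(L^{-6}).
\end{equation}
The first term agrees with Refs.~\cite{IST,Suliyeva}. In the term proportional to $m^3l/L^4$, Ref.~\cite{Suliyeva} has $4+e^2$ in place of $14+e^2$. That calculation iterates the orbit equation once, and so captures only part of this order.

\section{Gravitational deflection}\label{sec:defl}

\subsection{Deflection of massive and massless particles}

Let $b>b_{cr}$. Since $w$ increases on $[0,u_c]$, we may set $w=\sin\vartheta/b$ in Eq.~\eqref{scatt}. The deflection angle becomes
\begin{equation}\label{alpha}
\hat\alpha=\int_0^\pi K\Big(\frac{\sin\vartheta}{b}\Big)d\vartheta-\pi,\qquad
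K(w)=\frac{1}{\sqrt f\,N}\frac{du}{dw}=\frac{1}{\sqrt f\,(1-S)}\bigg|_{u=u(w)} .
\end{equation}
The function $f^{-1/2}/(1-S)$ increases strictly with $u$, from $1$ at $u=0$ to infinity at $u_c$. By the last form of Eq.~\eqref{S}, at fixed $u$ it decreases strictly with $l$ and with $v$. Raising $l$ or $v$ also lowers $N$, and so lowers $u(w)$. Both effects lower $K(w)$. Hence \emph{on every scattered geodesic, $\hat\alpha$ is positive and decreases strictly with each of $l$, $v$ and $b$}. This includes orbits that wind around the BH many times.

The Taylor coefficient $c_n$ of $K$ is the residue of $Kw^{-n-1}dw$ at the origin. Changing variable to $u$, which is Lagrange inversion \cite{FS,PO}, gives
\begin{equation}\label{cn}
c_n=[u^n]\,f^{-1/2}N^n=[u^n]\,\frac{[1+(v^{-2}-1)y]^{n/2}}{(1-y)^{(n+1)/2}} .
\end{equation}
For sufficiently large $b$, termwise integration yields
\begin{equation}\label{aseries}
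\hat\alpha=\sum_{n\ge1}\frac{I_nc_n}{b^n},\qquad
I_n=\int_0^\pi\sin^n\vartheta\,d\vartheta=\sqrt\pi\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2+1)} .
\end{equation}

Suppose that $N^2$ has no zero in $|u|\le u_c$. This always holds for $v=1$, where $N^2=1/f$. Cauchy's estimate on $|u|=u_c$, combined with Eq.~\eqref{maxmod}, gives
\begin{equation}\label{cauchy}
|c_n|\le f(u_c)^{-1/2}\,b_{cr}^{\,n}.
\end{equation}
So $\sum c_nw^n$ converges for $|w|<1/b_{cr}$. It equals $K$ on $[0,1/b_{cr})$, because $K$ is real analytic there. Its radius is no larger, because $K$ diverges at $1/b_{cr}$. Since $I_n^{1/n}\to1$, \emph{the massless series \eqref{aseries} converges to the exact angle for all $b>b_{cr}$ and diverges for $b<b_{cr}$}. As $I_n$ decreases with $n$, the truncation error obeys
\begin{equation}\label{error}
\Big|\hat\alpha-\sum_{n=1}^{k}\frac{I_nc_n}{b^n}\Big|\le\frac{I_{k+1}}{\sqrt{f(u_c)}}\,\frac{(b_{cr}/b)^{k+1}}{1-b_{cr}/b}.
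\end{equation}

For the FW metric, the same conclusions hold for massive particles with $v^2\ge4/5$. A zero of $N^2$ would require $y=-v^2/(1-v^2)\le-4$. The value of $u_c$ is largest at $v=1$, where it is the first positive root of $3mu=(1+X)^4$. This root has $X<1/4$, because $3m/(4l)\ge81/32>(5/4)^4$. On the disk, therefore, $|y|<\frac23(5/4)^4(4/3)^3=625/162<4$.

For massless particles in the FW metric, Eq.~\eqref{coef} gives
\begin{equation}\label{cnFW}
c_n=\sum_{k=1}^n\binom{k+\frac{n-1}2}{k}\binom{n+2k-1}{n-k}(2m)^k(-l)^{n-k}.
\end{equation}
These numbers are positive, because $-\ln f$ has positive coefficients. The first terms are
\begin{equation}\label{a3}
\hat\alpha_{\rm massless}=\frac{4m}{b}+\frac{3\pi m(5m-6l)}{4b^2}+\frac{32m(4m^2-9ml+3l^2)}{3b^3}+\dots
\end{equation}
The term $-9\pi ml/(2b^2)$ agrees with Ref.~\cite{Suliyeva}.

\subsection{Deflection of photons}

Eq.~\eqref{photon} leads to Eq.~\eqref{alpha} with $K$ replaced by $H^{-1}du/d\tilde w$. Its Taylor coefficients are
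\begin{equation}\label{ctilde}
\tilde c_n=[u^n]\,f^{-(n+1)/2}H^{(n-1)/2}.
\end{equation}
Both $-\ln f$ and $\ln H$ are analytic in $|u|<u_h$ and have positive coefficients. The argument leading to Eqs.~\eqref{cauchy} and \eqref{error} therefore applies with $\tilde u_c$ and $\tilde b_{cr}$, and the photon series converges exactly down to $\tilde b_{cr}$. Positivity also gives
\begin{equation}\label{order}
\tilde c_1=c_1=2m,\qquad \tilde c_n>c_n>0\quad(n\ge2,\ l>0),
\end{equation}
with $c_n$ from Eq.~\eqref{cnFW}.

The charge lowers $1/f$ but raises $H$, so its net effect needs a further argument. Let $\rho=r\sqrt H$. Then $\tilde c_n$ is the coefficient of $1/r$ in the large-$r$ Laurent series of $\rho^{n-1}f^{-(n+1)/2}$. The $r$-derivative of a Laurent series has no $1/r$ term, so we may compute $\partial_l\tilde c_n$ with the operator $\mathcal D=\partial_l-\frac54\partial_r$. Direct differentiation gives
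\begin{align}
\mathcal D\ln f&=u^2A,& A&=\frac mQ\Big[5-\frac{3}{2(1+X)}\Big],\\
\mathcal D\ln\rho^2&=u^2C,& C&=\frac l8\Big[\frac2{1+X}+\frac{33}{1-3X/2}\Big].
\end{align}
For $n\ge2$, therefore,
\begin{equation}\label{dc}
\partial_l\tilde c_n=-\tfrac12\,[u^{n-2}]\,f^{-(n+1)/2}H^{(n-1)/2}\big\{(n+1)A-(n-1)C\big\}.
\end{equation}

By Eq.~\eqref{fact}, the coefficients $a_k=[X^k]Q^{-1}$ satisfy $a_0=1$ and $a_k\ge\lambda a_{k-1}\ge2a_{k-1}$. The coefficient of $X^k$ in $1/[(1+X)Q]$ is $a_k-a_{k-1}+\dots$, which is at most $a_k$. Hence
\begin{equation}
[X^k]A\ge\tfrac72\,m\,2^k,\qquad 0\le[X^k]C\le\tfrac{35}8\,l\,(3/2)^k .
\end{equation}
Since $l\le8m/27<4m/5$, the expression in braces in Eq.~\eqref{dc} has positive coefficients, and $\partial_l\tilde c_n<0$ for all $n\ge2$.

It follows that $\tilde b_{cr}$ cannot increase with $l$, and that \emph{the photon deflection decreases strictly with the charge at every impact parameter}. Together with Eq.~\eqref{order}, this completes the proof of Eq.~\eqref{main}. The first terms of the series are
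\begin{equation}\label{ap3}
\hat\alpha_{\rm photon}=\frac{4m}{b}+\frac{\pi}{b^2}\Big(\frac{15}4m^2-\frac{21}8ml+\frac{35}{64}l^2\Big)
+\frac1{b^3}\Big(\frac{128}3m^3-56m^2l+12ml^2+\frac{15}2l^3\Big)+\dots
\end{equation}

Ref.~\cite{Suliyeva} works with the distance of closest approach $R_0$. Setting $1/b=\tilde w(1/R_0)$, we find
\begin{equation}\label{R0}
\hat\alpha_{\rm photon}=\frac{4m}{R_0}+\frac{1}{R_0^2}\Big[\Big(\frac{15\pi}4-4\Big)m^2-\Big(\frac{21\pi}8+5\Big)ml+\frac{35\pi}{64}l^2\Big]+O(R_0^{-3}).
\end{equation}
The term $-5l/R_0$ reported there is absent. This can be checked directly on Eq.~\eqref{eff}. The areal radius of the effective metric is $\rho=r+5l/4+O(l^2/r)$, so in terms of $\rho$ that metric coincides with the Schwarzschild one through order $1/\rho$.

At equal $R_0$, the photon angle exceeds the massless one by $[(15\pi/8-5)ml+35\pi l^2/64]/R_0^2$ at leading order. This is positive, so the reversed ordering is not an effect of using $b$ instead of $R_0$.

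\section{Upper bounds from the strong energy condition}\label{sec:sec}

The comparison with the Schwarzschild solution needs much less than the explicit metric. Consider any BH with the line element \eqref{metric} and $y=2M(r)/r$. Assume that $y$ is twice continuously differentiable on $[0,u_h]$, with $y(0)=0$, $y'(0)=2m$, and $u_h$ the first root of $y=1$.

The radial pressure is minus the energy density, and the tangential pressure is $-M_{,rr}/(8\pi r)$. The strong energy condition in the exterior therefore implies $y''=2r^3M_{,rr}\le0$. Concavity gives $0<y'\le2m$, $y\le2mu$ and $0<\eta\le1$ on $(0,u_h)$. For $u<1/(2m)$, it follows that
\begin{equation}
f\ge f_{\rm Schw},\qquad
\frac{Y''}{Y'}=\frac{y''}{y'}+\frac{2y'}{f}\le\frac{4m}{1-2mu}=\frac{Y''_{\rm Schw}}{Y'_{\rm Schw}},\qquad
S\le S_{\rm Schw},\qquad w\ge w_{\rm Schw}.
\end{equation}

With Eqs.~\eqref{shift} and \eqref{compare}, the first two inequalities give $\Delta\phi\le\Delta\phi_{\rm Schw}$ for every bound orbit with $p>(6+2e)m$. The last two show that $w$ increases up to the Schwarzschild value of $u_c$, and that $u(w)\le u_{\rm Schw}(w)$. At fixed $u$, the function $f^{-1/2}/(1-S)$ is at most its Schwarzschild counterpart, which increases with $u$. Hence $K\le K_{\rm Schw}$, and $\hat\alpha\le\hat\alpha_{\rm Schw}$ whenever the Schwarzschild orbit with the same $(v,b)$ is scattered.

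Thus \emph{among BHs with $g_{tt}g_{rr}=-1$ that obey the strong energy condition outside the horizon, the Schwarzschild solution maximizes both the geodesic perihelion shift and the geodesic deflection}.

\section{Final remarks and perspectives}\label{sec:concl}

The existence of a horizon forces the inverse lapse function of the Fan-Wang class to have positive coefficients. Together with the convexity properties \eqref{P1} and \eqref{P2}, this turns the weak-field trends of Refs.~\cite{IST,Suliyeva} into exact inequalities, and it controls the convergence of the weak-field series.

These results give tests that need no estimate of neglected orders. For a test particle with known $m$, $p$ and $e$, the shift determines $l$ uniquely. A shift at or below $38\pi m/(9p)$, or above the Schwarzschild value, is incompatible with every FW BH. By contrast, the leading light deflection carries no information about $l$. Photons and massless particles first separate at order $b^{-2}$, by the angle $5\pi l(24m+7l)/(64b^2)$.

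Some questions remain open. The series \eqref{pseries} has been shown to converge only for $L>L_{mb}$, although Eq.~\eqref{shift} and the bounds on the shift have no such restriction. We have not determined the convergence radius of the deflection series for slow particles. The positivity proof uses integer exponents, and it would be useful to extend it to real $\mu$ and to find an analogue for rotating solutions.

\end{document}
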